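\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,setspace}

\title{\bf A short proof of the strong approximation\\ for the charged-polymer Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}\onehalfspacing
\maketitle

\begin{abstract}
Hu and Khoshnevisan proved that the Hamiltonian of the charged-polymer model is
almost surely close to a time-changed Brownian motion. We give a short proof of
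their theorem, in which the charges are handled by one conditional variance and
the self-intersections of the walk by Tanaka's formula. Four moments suffice in
every dimension, the error terms are smaller when $d\ne2$, and a constant is
corrected when $d=2$.
\end{abstract}

\section{Introduction}

Let $S=\{S_i\}_{i\ge0}$ be a simple random walk on $\Z^d$ with $S_0=0$, and
attach to its $i$th position a charge $q_i$. The charges are i.i.d.\ and
independent of $S$. The energy of the first $n$ charges is
\begin{equation}
  H_n:=\sum_{1\le i<j\le n}q_iq_j\one_{\{S_i=S_j\}}.
\end{equation}
The model goes back to Kantor and Kardar \cite{KK} and to Derrida, Griffiths,
and Higgs \cite{DGH}.

Limit laws for $H_n$ were found by Chen \cite{C}, by Chen and Khoshnevisan
\cite{CK}, and by Guillotin-Plantard and dos Santos \cite{GS}. Our subject is
the almost-sure approximation of Hu and Khoshnevisan \cite[Theorem 1.1]{HK}.
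We prove it in the following form, under the standing hypothesis
\begin{equation}
  \E q_1=0,\qquad \E q_1^2=1,\qquad \E q_1^4<\infty.
\end{equation}

\begin{theorem}\label{T}
A version of $\{H_n\}_{n\ge1}$ and a linear Brownian motion $\gamma$ can be
constructed on one probability space so that, almost surely,
\begin{equation}
  H_n=\begin{cases}
  \displaystyle\frac1{\sqrt2}\,\gamma\left(\int_{\R}(\ell_n^x)^2\,\dd x\right)
     +o(n^{\frac34-\epsilon})&\text{if $d=1$ and $0<\epsilon<\frac18$},\\[3mm]
  \displaystyle\frac1{\sqrt\pi}\,\gamma(n\log n)
     +O(n^{\frac12}\log\log n)&\text{if $d=2$},\\[3mm]
  \sqrt\kappa\,\gamma(n)+o(n^{\frac12-\epsilon})
     &\text{if $d\ge3$ and $0<\epsilon<\frac14$}.
  \end{cases}
\end{equation}
Here $\ell$ is the local time of a linear Brownian motion $B$ that is
independent of $\gamma$, and $\kappa:=\sum_{k\ge1}\Prob\{S_k=0\}$.
\end{theorem}

The statement in \cite{HK} requires six moments and $\epsilon<\frac1{24}$ when
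$d=1$, and $\epsilon<\frac18$ when $d\ge3$. When $d=2$ it has $1/\sqrt{2\pi}$
in place of $1/\sqrt\pi$. That constant has to be changed: by Theorem \ref{T},
the Gaussian limit of $H_n/\sqrt{n\log n}$ has variance $1/\pi$, and not
$1/(2\pi)$. This agrees with the value $(2\pi\sqrt{\det\Gamma})^{-1}$ obtained
in \cite{GS} for a planar walk with covariance matrix $\Gamma$, since the
simple walk has $\Gamma=\frac12I$. The planar constant in the Chung-type law
\cite[Theorem 1.2]{HK} changes by the same factor $\sqrt2$.

We keep the first step of \cite{HK}, which represents $H_n$ as a Brownian
motion evaluated at a random time $\Xi_n$. The work lies in estimating $\Xi_n$,
and this is simplified in two ways.

First, $\Xi_n$ must be compared with the number of self-intersections
\begin{equation}
  Q_n:=\sum_{1\le i<j\le n}\one_{\{S_i=S_j\}}.
\end{equation}
In \cite{HK} the difference is expanded into four multiple sums, which are
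estimated one at a time, two of them through higher moments. We make no
expansion. Given the walk, $\Xi_n$ has mean $Q_n$, and its terms at different
sites are independent. One variance bound then suffices (Lemma \ref{L:charges}).
Independence across sites was used for $H_n$ itself by Chen \cite{C}.

Second, the behavior of $Q_n$ is obtained in \cite{HK} from theorems of
R\'ev\'esz \cite{Re} and Bass and Griffin \cite{BG} for $d=1$, of Bass, Chen,
and Rosen \cite{BCR} for $d=2$, and of Chen \cite{C} for $d\ge3$. We use none
of these. The estimates themselves are known, but Tanaka's formula gives them
directly (Lemmas \ref{L:high} and \ref{L:one}). Formulas of this kind for
self-intersections are due to Rosen and Yor (see \cite{Y}). Random-walk
versions appear in \cite{BR,Sz}, and the discrete formula on $\Z$ can be found
in \cite{CR85}.

Besides basic stochastic calculus, we quote only Skorohod's embedding, the
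local-limit bound, the classical expansion of the potential kernel, and a
general moment inequality for martingales. Each is stated where it is used.
Theorem \ref{T} is proved in Section 2.

\section{Proof of Theorem \ref{T}}

The letter $C$ stands for constants that depend only on $d$ and $\E q_1^4$, and
$\|\cdot\|_p$ is the norm of $L^p(\Prob)$. We write $x_n=O(n^{c+})$ if
$x_n=O(n^{c+\delta})$ for every $\delta>0$.

Let $W$ be a linear Brownian motion. Skorohod's embedding
\cite[Theorems 37.6 and 37.7]{Bi} provides stopping times
$0=T_0\le T_1\le\cdots$ of $W$ for which the pairs
\[
  (q_k,\tau_k):=\bigl(W(T_k)-W(T_{k-1}),\,T_k-T_{k-1}\bigr),\qquad k\ge1,
\]
are i.i.d., $q_1$ has the prescribed law, $\E\tau_1=1$, and
$\E\tau_1^2\le4\E q_1^4$.

If $d\ge2$, take $S$ independent of $W$ and put $\cS:=\sigma(S)$. If $d=1$,
take a Brownian motion $B$ independent of $W$, put $\cS:=\sigma(B)$, and define
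\[
  \sigma_0:=0,\qquad
  \sigma_{k+1}:=\inf\{t>\sigma_k:|B_t-B_{\sigma_k}|=1\},\qquad
  S_k:=B_{\sigma_k}.
\]
Then $S$ is a simple random walk, and the increments of $\{\sigma_k\}$ are
i.i.d.\ with mean one and finite variance.

Let $\{\cF_t\}$ be the usual augmentation of $\cS\vee\sigma(W_s:s\le t)$, and
set
\[
  V_k:=\sum_{1\le i<k}q_i\one_{\{S_i=S_k\}},\qquad
  G:=\sum_{k\ge1}V_k\one_{(T_{k-1},T_k]}.
\]
The process $G$ is predictable, and
$H_n=\sum_{k\le n}V_kq_k=\int_0^{T_n}G\,\dd W$. By the
Dambis--Dubins--Schwarz theorem \cite[Theorems V.1.6 and V.1.7]{RY}, on an
extension of the probability space there is a Brownian motion $\beta$ with
$\int_0^tG\,\dd W=\beta(\int_0^tG^2\,\dd s)$ for all $t$. Thus
\begin{equation}\label{clock}
  H_n=\beta(\Xi_n),\qquad\text{where}\quad\Xi_n:=\sum_{k=1}^nV_k^2\tau_k.
\end{equation}
Moreover, $\beta$ is a Brownian motion in the time-changed filtration, whose
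initial $\sigma$-algebra contains $\cS$. Hence $\beta$ is independent of $\cS$.

Put $\alpha(t):=\int_\R(\ell_t^x)^2\,\dd x$, and let $A_n$ denote
$\frac12\alpha(n)$, $\frac1\pi n\log n$, or $\kappa n$, according as $d=1$,
$d=2$, or $d\ge3$.

\begin{proposition}\label{P}
Almost surely,
\begin{equation}
  |\Xi_n-Q_n|+|Q_n-A_n|=\begin{cases}
    O(n^{\frac54+})&\text{if $d=1$},\\
    O(n\log\log n)&\text{if $d=2$},\\
    O(n^{\frac12+})&\text{if $d\ge3$}.
  \end{cases}
\end{equation}
\end{proposition}

The theorem follows from this by the usual bound on Brownian increments
(compare \cite[Section 1.2]{CR81}).

\begin{proof}[Proof of Theorem \ref{T}]
For $0<h\le t$, let $w(t,h)$ be the supremum of $|\beta(u)-\beta(v)|$ over
$u,v\in[0,t]$ with $|u-v|\le h$. Cover $[0,t]$ by at most $2t/h$ consecutive
intervals of length $h$. The reflection principle on each of them gives
$\Prob\{w(t,h)>3z\sqrt h\}\le4(t/h)e^{-z^2/2}$ for $z>0$. By the
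Borel--Cantelli lemma, for any nonrandom sequences with $0<h_r\le t_r$ for
large $r$,
\begin{equation}\label{modulus}
  w(t_r,h_r)=O\bigl(\sqrt{h_r\log(rt_r/h_r)}\bigr)\qquad\text{a.s.}
\end{equation}
For small rational $\delta>0$ and integers $K\ge1$, choose
\[
  (t_r,h_r):=\begin{cases}
    (4^r,\ 2^{r(\frac54+\delta)})&\text{if $d=1$},\\
    (r2^r,\ K2^r\log r)&\text{if $d=2$},\\
    (4^r,\ 2^{r(\frac12+\delta)})&\text{if $d\ge3$}.
  \end{cases}
\]
Proposition \ref{P} and the bound $Q_n\le n^2/2$ show that, almost surely, for
some $K$, all large $r$, and $2^{r-1}<n\le2^r$, the times $\Xi_n$ and $A_n$
lie in $[0,t_r]$ and differ by at most $h_r$. By \eqref{clock} and
\eqref{modulus}, $H_n-\beta(A_n)$ is therefore $O(n^{\frac58+})$,
$O(n^{\frac12}\log\log n)$, or $O(n^{\frac14+})$ in the three cases. Now take
$\gamma(t):=\lambda^{-1/2}\beta(\lambda t)$, with $\lambda=\frac12$,
$\frac1\pi$, or $\kappa$ respectively.
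\end{proof}

We turn to the proposition. If $c\ge0$, then Markov's inequality and the
Borel--Cantelli lemma show that
\begin{equation}\label{BC}
  \E\max_{m\le n}|X_m|=O(n^{c+})\text{ along powers of two}
  \quad\Longrightarrow\quad X_n=O(n^{c+})\text{ a.s.}
\end{equation}
The hypothesis holds whenever $\|X_n\|_p=O(n^{c+})$ for every integer $p\ge2$,
because $\|\max_{m\le n}|X_m|\|_p\le n^{1/p}\max_{m\le n}\|X_m\|_p$.

Write $\langle x\rangle:=1+|x|$, $L_n^x:=\sum_{k=1}^n\one_{\{S_k=x\}}$, and
$L_n^*:=\max_xL_n^x$. Let $\theta:=\frac12$ if $d=1$, and $\theta:=0$
otherwise. The first lemma is an instance of Kac's moment method.

\begin{lemma}\label{L:kac}
For all integers $n,p\ge2$, the norm $\|\sum_{k=0}^nf(S_k)\|_p$ is at most
\begin{enumerate}
\item[\rm(i)] $C\sqrt{pn}$, if $f=\one_{\{0\}}$ and $d=1$, or if
  $f=\langle\cdot\rangle^{-1}$ and $d\ge2$;
\item[\rm(ii)] $Cp\log n$, if $f=\one_{\{0\}}$ and $d\ge2$, or if
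  $f=\langle\cdot\rangle^{-2}$ and $d\ge3$.
\end{enumerate}
Moreover, $\|L_n^*\|_p=O(n^{\theta+})$ for every $p$, and
$L_n^*=O(n^{\theta+})$ a.s.
\end{lemma}

\begin{proof}
Let $b:=1$ in case (i) and $b:=2$ in case (ii). The local-limit bound
$\sup_x\Prob\{S_j=x\}\le C(j+1)^{-d/2}$ \cite[Chapter 2]{LL} implies that
\[
  \sup_x\E f(x+S_j)\le C(j+1)^{-b/2}.
\]
This is immediate for $f=\one_{\{0\}}$. In the other cases $b<d$, and with
$\rho:=\sqrt{j+1}$ the expectation is at most
$\rho^{-b}+C\rho^{-d}\sum_{|y|\le\rho}\langle y\rangle^{-b}\le C\rho^{-b}$.

Expand the $p$th power, put the $p$ times in increasing order, and apply the
Markov property. The gaps $j_1,\dots,j_p\ge0$ have sum at most $n$, so that
$1\le e^p\prod_ie^{-pj_i/n}$. Hence
\[
  \E\Bigl[\Bigl(\sum_{k=0}^nf(S_k)\Bigr)^p\Bigr]
  \le p!\,e^p\Bigl(C\sum_{j=0}^ne^{-pj/n}(j+1)^{-b/2}\Bigr)^p.
\]
The last sum is at most $C\log n$ if $b=2$, and at most $1+\sqrt{\pi n/p}$ if
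$b=1$. This gives (ii), and (i) for $p\le n$. For $p>n$, (i) holds because
$f\le1$.

Finally, $L_n^*\le\max_{1\le i\le n}\sum_{k=0}^n\one_{\{S_{i+k}=S_i\}}$, and
each of these $n$ sums has the law of $\sum_{k=0}^n\one_{\{S_k=0\}}$. So
$\|L_n^*\|_p=O(n^{\frac1p+\theta+})$. The exponent $\frac1p$ can be dropped,
since the norms increase with $p$. Now apply \eqref{BC}.
\end{proof}

The next lemma is the only estimate that involves the charges.

\begin{lemma}\label{L:charges}
Almost surely, $\Xi_n-Q_n=O(n^{\frac12+\frac32\theta+})$.
\end{lemma}

\begin{proof}
Put $Y_k:=V_k^2\tau_k$ and $\nu_k:=L_{k-1}^{S_k}$. Given $\cS$, the variable
$V_k$ is a sum of $\nu_k$ independent charges and is independent of $\tau_k$.
Therefore
\[
  \E(Y_k\mid\cS)=\nu_k,\qquad
  \E(Y_k^2\mid\cS)
  =\E\tau_1^2\cdot\bigl(\nu_k\E q_1^4+3\nu_k(\nu_k-1)\bigr)\le C\nu_k^2.
\]
Note that $\sum_{k\le n}\nu_k=Q_n$. Also, $Y_k$ involves only those pairs
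$(q_i,\tau_i)$ for which $S_i=S_k$. So $Y_j$ and $Y_k$ are conditionally
independent unless $S_j=S_k$. A set $J\subset\{1,\dots,n\}$ contains at most
$|J|L_n^*$ ordered pairs $(j,k)$ with $S_j=S_k$, and each has conditional
covariance at most $C(L_n^*)^2$. Hence
\begin{equation}\label{var}
  \Var\Bigl(\sum_{k\in J}Y_k\Bigm|\cS\Bigr)\le C|J|(L_n^*)^3.
\end{equation}

We finish with the dyadic argument of Rademacher and Menshov. Let $n=2^r$, and
let $J$ range over the blocks $\{i2^s+1,\dots,(i+1)2^s\}$ contained in
$\{1,\dots,n\}$. Their sizes add up to $(r+1)n$, and each $\{1,\dots,m\}$ with
$m\le n$ is a disjoint union of at most $r+1$ of them. By the Cauchy--Schwarz
inequality and \eqref{var},
\[
  \E\max_{m\le n}|\Xi_m-Q_m|^2
  \le(r+1)\sum_J\E\Bigl|\sum_{k\in J}(Y_k-\nu_k)\Bigr|^2
  \le C(r+1)^2\,n\,\|L_n^*\|_3^3.
\]
This is $O(n^{1+3\theta+})$ by Lemma \ref{L:kac}, and \eqref{BC} applies.
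\end{proof}

\begin{lemma}\label{L:high}
Almost surely, $Q_n-A_n$ is $O(n\log\log n)$ if $d=2$, and $O(n^{\frac12+})$
if $d\ge3$.
\end{lemma}

\begin{proof}
Let $a$ be the potential kernel of $S$; for $d\ge3$ this means
$a(x):=g(0)-g(x)$, where $g(x):=\sum_{k\ge0}\Prob\{S_k=x\}$. It satisfies
$a(0)=0$ and $\E a(x+S_1)=a(x)+\one_{\{0\}}(x)$. By
\cite[Theorems 4.3.1 and 4.4.4]{LL}, there are constants $c_d$ such that, as
$|x|\to\infty$,
\begin{equation}\label{kernel}
  a(x)=\begin{cases}
    \frac2\pi\log|x|+c_2+O(|x|^{-2})&\text{if $d=2$},\\
    1+\kappa-c_d|x|^{2-d}+O(|x|^{-d})&\text{if $d\ge3$}.
  \end{cases}
\end{equation}
In particular, $|a(y)-a(x)|\le C\langle x\rangle^{1-d}$ whenever $|y-x|=1$.

The variables
\[
  D_j:=\sum_{i=1}^j\bigl\{a(S_{j+1}-S_i)-a(S_j-S_i)-\one_{\{S_j=S_i\}}\bigr\}
\]
have mean zero given $S_0,\dots,S_j$. Their sum telescopes for each fixed $i$,
and this gives the Tanaka formula
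\begin{equation}\label{tanaka}
  Q_n-A_n=\sum_{i=1}^n\Bigl\{a(S_{n+1}-S_i)-1-\frac{A_n}n\Bigr\}
  -\sum_{j=1}^nD_j.
\end{equation}
We estimate the two sums in $L^p$, for integers $n,p\ge2$.

Rio's inequality \cite[Theorem 2.1]{Rio} states that any martingale differences
$\xi_1,\dots,\xi_n$ in $L^p$, $p\ge2$, satisfy
\begin{equation}\label{rio}
  \|\xi_1+\dots+\xi_n\|_p^2\le(p-1)\bigl(\|\xi_1\|_p^2+\dots+\|\xi_n\|_p^2\bigr).
\end{equation}
We have $|D_j|\le C\sum_{i=1}^j\langle S_j-S_i\rangle^{1-d}$, and by time
reversal this sum has the law of $\sum_{k=0}^{j-1}\langle S_k\rangle^{1-d}$.
So for $j\le n$, Lemma \ref{L:kac} bounds $\|D_j\|_p$ by $C\sqrt{pn}$ if
$d=2$, and by $Cp\log n$ if $d\ge3$. By \eqref{rio}, the second sum in
\eqref{tanaka} has norm at most $Cpn$ if $d=2$, and at most
$Cp^{3/2}\sqrt n\log n$ if $d\ge3$.

The first sum has the law of $\sum_{k=1}^n\{a(S_k)-1-A_n/n\}$, again by time
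reversal. From \eqref{kernel}, and from $1+|\log u|\le u+u^{-1}$ with
$u=\langle x\rangle/\sqrt n$,
\[
  \Bigl|a(x)-1-\frac{A_n}n\Bigr|\le\begin{cases}
    C\bigl(\langle x\rangle/\sqrt n+\sqrt n/\langle x\rangle\bigr)
      &\text{if $d=2$},\\
    C/\langle x\rangle&\text{if $d\ge3$}.
  \end{cases}
\]
Applied to each coordinate of $S$, \eqref{rio} gives
$\|\langle S_k\rangle\|_p\le C\sqrt{pn}$ for $k\le n$. Together with Lemma
\ref{L:kac}(i), this bounds the norm of the first sum by $C\sqrt p\,n$ if
$d=2$, and by $C\sqrt{pn}$ if $d\ge3$. Altogether,
\begin{equation}\label{moments}
  \|Q_n-A_n\|_p\le\begin{cases}
    Cpn&\text{if $d=2$},\\
    Cp^{3/2}\sqrt n\log n&\text{if $d\ge3$}.
  \end{cases}
\end{equation}

For $d\ge3$ the lemma follows from \eqref{BC}. For $d=2$, take
$n_r:=\lfloor e^{\sqrt r}\rfloor$ and $p:=\lceil2\log r\rceil$, $r\ge2$. By
\eqref{moments} and Markov's inequality,
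\[
  \Prob\{|Q_{n_r}-A_{n_r}|>eCpn_r\}\le e^{-p}\le r^{-2}.
\]
Since $\log r\sim2\log\log n_r$, the claim holds almost surely along $\{n_r\}$.
It extends to all $n$, because $Q$ and $A$ are nondecreasing and
$A_{n_{r+1}}-A_{n_r}=O(n_r)$.
\end{proof}

\begin{lemma}\label{L:one}
If $d=1$, then $Q_n-A_n=O(n^{\frac54+})$ almost surely.
\end{lemma}

\begin{proof}
Fix $x\in\R$ and let $y:=\lfloor x\rfloor$. Put $\bar B_s:=S_k$ for
$\sigma_k<s\le\sigma_{k+1}$, and $\sgn(0):=0$. Tanaka's formula
\cite[Theorem VI.1.2]{RY} and its discrete counterpart read
\begin{align*}
  \ell_{\sigma_m}^x&=|S_m-x|-|x|-\int_0^{\sigma_m}\sgn(B_s-x)\,\dd B_s,\\
  \sum_{k=0}^{m-1}\one_{\{S_k=y\}}
    &=|S_m-y|-|y|-\int_0^{\sigma_m}\sgn(\bar B_s-y)\,\dd B_s.
\end{align*}
The second is the sum over $k<m$ of the identities
\[
  |S_{k+1}-y|-|S_k-y|=\sgn(S_k-y)(S_{k+1}-S_k)+\one_{\{S_k=y\}}.
\]
Subtracting, we find that $|\ell_{\sigma_m}^x-L_m^y|$ is at most $3$ plus the
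absolute difference of the two integrals. As $|B_s-\bar B_s|\le1$ and
$|x-y|<1$, the integrands differ by at most $2\cdot\one_{\{|B_s-x|<2\}}$.
Doob's inequality and It\^o's isometry yield
\[
  \E\max_{m\le n}\bigl|\ell_{\sigma_m}^x-L_m^{\lfloor x\rfloor}\bigr|^2
  \le18+32\,\E\int_0^{\sigma_n}\one_{\{|B_s-x|<2\}}\,\dd s.
\]
The left side vanishes for $|x|>n+1$. We integrate over the remaining $x$ and
use $\E\sigma_n=n$, which gives a total of at most $Cn$. Since
$\int_\R(L_m^{\lfloor x\rfloor})^2\,\dd x=2Q_m+m$, the triangle inequality in
$L^2(\R)$ shows that
\[
  \E\max_{m\le n}\bigl|\sqrt{\alpha(\sigma_m)}-\sqrt{2Q_m+m}\bigr|^2\le Cn.
\]
By \eqref{BC}, $\sqrt{\alpha(\sigma_n)}=\sqrt{2Q_n+n}+O(n^{\frac12+})$ a.s. By
Lemma \ref{L:kac}, $2Q_n+n\le nL_n^*=O(n^{\frac32+})$ a.s. Squaring, we obtain
\begin{equation}\label{alpha}
  \alpha(\sigma_n)=2Q_n+O(n^{\frac54+})\qquad\text{a.s.}
\end{equation}

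It remains to replace $\sigma_n$ by $n$. Doob's inequality and \eqref{BC} give
$\sigma_n=n+O(n^{\frac12+})$ a.s. So with $m:=\lceil n^{3/4}\rceil$ we have
$\alpha(\sigma_{n-m})\le\alpha(n)\le\alpha(\sigma_{n+m})$ for all large $n$.
Since $Q_{n+m}-Q_{n-m}\le2mL_{2n}^*=O(n^{\frac54+})$, \eqref{alpha} shows that
both bounds equal $2Q_n+O(n^{\frac54+})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Lemma \ref{L:charges} bounds $\Xi_n-Q_n$ by $O(n^{\frac54+})$ if $d=1$, and by
$O(n^{\frac12+})$ if $d\ge2$. Lemmas \ref{L:high} and \ref{L:one} bound
$Q_n-A_n$.
\end{proof}

\end{document}
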